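\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fbar}{\bar f}
\newcommand{\fk}{\overline{\mathit{fk}}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Ran}{\mathcal R}

\title[Royal measures are loosely Kronecker]{Kingman's theorem and the GIKN construction: a short proof that royal measures are loosely Kronecker}
\author{Claude}
\date{Autonomous unpublished manuscript}

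\begin{document}

\begin{abstract}
Royal measures are the limits of periodic measures produced by the method of Gorodetski, Ilyashenko, Kleptsyn, and Nalsky. Kwietniak and \L\k{a}cka showed that such a measure has zero entropy and is either periodic or loosely Kronecker. We give a short proof under the same hypotheses. By Kingman's theorem, the edit distance between two independent typical orbits tends to a constant, and a short arc of a single periodic orbit witnesses that this constant is zero. We also reprove that royal measures are Feldman-Katok limits of periodic measures, and that Feldman-Katok convergence preserves ergodicity and the loosely Kronecker property and makes entropy lower semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$. A weak$^*$ limit of periodic measures of $T$ need not be ergodic, and it may have positive entropy. Gorodetski, Ilyashenko, Kleptsyn, and Nalsky \cite{GIKN} observed that the limit is ergodic if each periodic orbit follows its predecessor closely for most of the time. Their scheme, put in axiomatic form by Bonatti, D\'iaz, and Gorodetski \cite{BDG}, became a standard source of nonhyperbolic ergodic measures. Its limits are called \emph{royal measures}.

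Kwietniak and \L\k{a}cka \cite{KL} proved that royal measures have zero entropy and that the aperiodic ones are \emph{loosely Kronecker}, that is, Kakutani equivalent to an irrational rotation. They introduce the Feldman-Katok pseudometric $\fk$, match consecutive periodic orbits by an inductive procedure, and build a quasi-orbit which is the $\fk$-limit of these orbits. They then transfer ergodicity, entropy, and the loosely Kronecker property to the limit. The transfer uses Oxtoby's criterion, codings by partitions with null boundary, and results on the $\fbar$-metric for processes from \cite{ORW,DKL}.

Here we prove their theorem (Theorem~\ref{thm:main}) without these steps. Let $\mu$ be royal and let $q$ be the period of a late orbit $\Gamma$ in the construction. Take an arc of about $\eps q$ consecutive points of $\Gamma$. The points that follow some point of this arc for $q$ steps have measure at least about $\eps$. Any two of them are close in the edit distance at time $q$, since their trajectories nearly agree after a shift by at most $\eps q$. But Kingman's theorem shows that the edit distance between two independent points converges almost surely to a constant. This constant is therefore zero, which is the loosely Kronecker property. Apart from the ergodic theorems and textbook facts, we quote only Katok's criterion, which expresses Kakutani equivalence to a rotation in terms of names and is used in \cite{KL} for the same purpose.

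That $\mu$ is the Feldman-Katok limit of the periodic measures now follows as a consequence (Theorem~\ref{thm:GIKN-FK}). We also give a short proof of the general results of \cite{KL} on $\fk$-limits (Theorem~\ref{thm:limits}), although Theorem~\ref{thm:main} does not need them.

Several of the ideas have a history. Composing the projections between periodic orbits is the device used in \cite{GIKN,BDG} to find the properties stated in Theorem~\ref{thm:ergodic}. The principle that $\fbar$-close names of total measure bounded from below force the loosely Kronecker property goes back to Katok and Sataev \cite{KS}; see \cite[Theorem~4.5]{GK}, and compare \cite{Ferenczi} and \cite[Corollary~4.13]{KKVW}. Garc\'ia-Ramos and Kwietniak \cite{GRK} combined ergodicity with the invariance of $\fk$ along orbits, and showed that an ergodic measure is loosely Kronecker exactly when $\fk$ vanishes on a set of full measure. Proposition~\ref{prop:criterion} is a version of their result. Subadditivity of the edit distance is well known and is exploited, for instance, by Bucki, Kupsa, and Kwietniak \cite{BKK}. Our contribution is to see that the principle of Katok and Sataev applies directly to a royal measure, and to obtain the form of it that we need in a few lines from Kingman's theorem. Finally, Crispim and D\'iaz \cite[Section~2.1]{CD} quote a rank-one theorem for royal measures, stated there when the shadowing errors are small compared with the distances between points of each periodic orbit. Rank one implies the loosely Kronecker property \cite{ORW}. As in \cite{KL}, we assume no such separation, and we make no claim about rank.

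\subsection*{Organisation of the paper}
Section~\ref{sec:basics} fixes notation and states the theorems of Katok and Kingman. Section~\ref{sec:GIKN} extracts one inequality from the GIKN construction. Section~\ref{sec:edit} studies the edit distance between typical orbits, and Section~\ref{sec:main} completes the proof of the main theorem. Section~\ref{sec:FK} treats Feldman-Katok convergence. Statements of \cite{KL} are numbered as in its revised arXiv version; none of them is used in our proofs.

\section{Basic definitions and notation}\label{sec:basics}

\subsection{Standing assumptions}
Throughout, $(X,\rho)$ is a compact metric space and $T\colon X\to X$ is continuous. Passing to $\min\{\rho,1\}$, which affects none of our statements, we assume $\rho\le1$. Measures are Borel probability measures. We write $[n]=\{0,\ldots,n-1\}$ and $A_n\phi=\frac1n\sum_{j\in[n]}\phi\circ T^j$. An invariant measure $\mu$ is ergodic if and only if the $L^1(\mu)$-limit $\phi^*$ of $A_n\phi$ is constant for all $\phi$ in a family spanning a dense subspace of $C(X)$. An ergodic measure is either \emph{periodic} (carried by a periodic orbit) or \emph{aperiodic} (nonatomic).

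\subsection{Matches and names}
An \emph{$n$-match} is an increasing bijection $\pi\colon\Dom(\pi)\to\Ran(\pi)$ between two subsets of $[n]$, possibly empty. We put $|\pi|=|\Dom(\pi)|$. For words $u,v$ of length $n$, the \emph{edit distance} $\fbar_n(u,v)$ is the least value of $1-|\pi|/n$ over the $n$-matches with $u_i=v_{\pi(i)}$ for all $i\in\Dom(\pi)$. It is a metric.

A \emph{partition} is a Borel map $\cP\colon X\to\{1,\ldots,k\}$. The \emph{$n$-name} of $x$ is the word $\cP^n(x)=(\cP(T^jx))_{j\in[n]}$. With $H$ denoting Shannon entropy, $h(\mu,\cP)=\lim_n\frac1nH_\mu(\cP^n)$ and $h(\mu)=\sup_{\cP}h(\mu,\cP)$.

\subsection{Loosely Kronecker systems}
Two ergodic systems are \emph{Kakutani equivalent} if they have isomorphic first-return maps to some sets of positive measure. An aperiodic ergodic measure is \emph{loosely Kronecker} if its system is Kakutani equivalent to an irrational rotation or, equivalently, to any aperiodic ergodic rotation of a compact group.

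\begin{defn}
An ergodic measure $\mu$ is \emph{$\fbar$-trivial} if for every partition $\cP$ there are words $w_n$ of length $n$ such that $\int\fbar_n(\cP^n(x),w_n)\,d\mu(x)\to0$ as $n\to\infty$.
\end{defn}

By Markov's inequality, this says that for every $\eps>0$ and all large $n$ the names within $\eps$ of a single word have measure at least $1-\eps$. Katok calls this property $M$-triviality. Periodic measures have it, because their names differ by bounded shifts.

\begin{thm}[Katok's criterion {\cite[Theorem~4]{Katok}}; see also \cite{ORW}]\label{thm:Katok}
An aperiodic ergodic measure is loosely Kronecker if and only if it is $\fbar$-trivial.
\end{thm}

Katok works with automorphisms. This is no restriction: either condition forces zero entropy (by Abramov's formula and Proposition~\ref{prop:criterion}, respectively), and then $T$ is invertible modulo null sets.

\subsection{Subadditive sequences}
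We use the following form of the subadditive ergodic theorem. It does not require ergodicity.

\begin{thm}[Kingman \cite{Kingman}]\label{thm:Kingman}
Let $S$ preserve a probability measure $\lambda$, and let $F_n\ge0$ be integrable functions with $F_{n+m}\le F_n+F_m\circ S^n$. Then $F_n/n$ converges almost everywhere and in $L^1(\lambda)$, and the limit has integral $\inf_n\frac1n\int F_n\,d\lambda$.
\end{thm}

\section{The GIKN construction}\label{sec:GIKN}

We work with the axioms of \cite{BDG}, exactly as in \cite[Section~3]{KL}.

\begin{defn}
A periodic orbit $\Gamma$ is a \emph{$(\gamma,\kappa)$-good approximation} of a periodic orbit $\Lambda$ if some $\Delta\subset\Gamma$ with $|\Delta|\ge\kappa|\Gamma|$ admits a surjection $\psi\colon\Delta\to\Lambda$ whose fibres have equal cardinality and which satisfies $\rho(T^jy,T^j\psi(y))<\gamma$ for $y\in\Delta$ and $0\le j<|\Lambda|$.

Periodic orbits $\Gamma_n$ with periods $q_n\nearrow\infty$ form a \emph{GIKN sequence} if each $\Gamma_{n+1}$ is a $(\gamma_n,\kappa_n)$-good approximation of $\Gamma_n$, where $\gamma_n,\kappa_n>0$, $\sum\gamma_n<\infty$, and $\prod\kappa_n>0$. The weak$^*$ limit of the uniform measures $\mu_n$ on $\Gamma_n$ is called a \emph{royal measure}.
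\end{defn}

Fix a GIKN sequence with maps $\psi_n$, and put $r_n=\sum_{k\ge n}\gamma_k$ and $p_n=\prod_{k\ge n}\kappa_k$. Then $r_n\to0$ and $p_n\to1$. For $Z\subset\Gamma_n$ consider the closed set
\[
B_n(Z)=\bigcup_{z\in Z}\{x\in X:\rho(T^jx,T^jz)\le r_n\text{ for all }j\in[q_n]\}.
\]
The next inequality is all we need from the construction.

\begin{lem}\label{lem:shadow}
If $\mu$ is an accumulation point of $(\mu_n)$, then $\mu(B_n(Z))\ge p_n|Z|/q_n$ for every $n$ and every $Z\subset\Gamma_n$.
\end{lem}

\begin{proof}
Put $Z_n=Z$ and $Z_{k+1}=\psi_k^{-1}(Z_k)$ for $k\ge n$. Since the fibres of $\psi_k$ have equal size, $\mu_{k+1}(Z_{k+1})\ge\kappa_k\mu_k(Z_k)$. Since $q_k\ge q_n$ for $k\ge n$, the triangle inequality gives $Z_m\subset B_n(Z)$ for $m\ge n$. Thus $\mu_m(B_n(Z))\ge p_n|Z|/q_n$ for all $m\ge n$. As $B_n(Z)$ is closed, the bound passes to $\mu$.
\end{proof}

\begin{thm}[\cite{GIKN,BDG}]\label{thm:ergodic}
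The measures $\mu_n$ converge to an ergodic measure $\mu$, and $\supp\mu=\bigcap_k\overline{\bigcup_{n\ge k}\Gamma_n}$.
\end{thm}

\begin{proof}
Let $\mu$ be an accumulation point, and let $\phi\in C(X)$ have modulus of continuity $\omega$. On $B_n(\Gamma_n)$ the average $A_{q_n}\phi$ is within $\omega(r_n)$ of $\int\phi\,d\mu_n$. By Lemma~\ref{lem:shadow},
\[
\Big\|A_{q_n}\phi-\int\phi\,d\mu_n\Big\|_{L^1(\mu)}\le\omega(r_n)+2(1-p_n)\|\phi\|_\infty\to0 .
\]
Hence $\int\phi\,d\mu_n\to\int\phi\,d\mu$ and $\phi^*$ is constant. So $\mu_n\to\mu$ and $\mu$ is ergodic.

Each closed set $\overline{\bigcup_{n\ge k}\Gamma_n}$ has full $\mu_m$-measure for $m\ge k$, so it contains $\supp\mu$. Conversely, Lemma~\ref{lem:shadow} for singletons puts every point of $\Gamma_n$ within $r_n$ of $\supp\mu$.
\end{proof}

\section{The edit distance between typical orbits}\label{sec:edit}

\subsection{The limit is constant}
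For $x,y\in X$, and with $\pi$ ranging over all $n$-matches, let
\[
e_n(x,y)=\frac1n\min_\pi\Big(n-|\pi|+\sum_{i\in\Dom(\pi)}\rho(T^ix,T^{\pi(i)}y)\Big).
\]
For invariant measures $\mu,\nu$ let $e(\mu,\nu)=\inf_n\int e_n\,d(\mu\times\nu)$.

\begin{fact}\label{fact:basic}
The function $e_n\colon X\times X\to[0,1]$ is a continuous pseudometric, and
\begin{enumerate}[\rm(i)]
\item $(n+m)\,e_{n+m}(x,y)\le n\,e_n(x,y)+m\,e_m(T^nx,T^ny)$,
\item $e_n(x,T^sx)\le s/n$ for $s\ge0$.
\end{enumerate}
\end{fact}

\begin{proof}
It is a minimum of finitely many continuous functions. Inverting a match gives symmetry. The composition of $n$-matches $\pi$ and $\pi'$ has at least $|\pi|+|\pi'|-n$ pairs, which gives the triangle inequality. For (i), concatenate two matches. For (ii), use $\pi(i)=i-s$ for $s\le i<n$.
\end{proof}

\begin{lem}\label{lem:constant}
If $\mu$ and $\nu$ are ergodic, then $e_n$ converges to the constant $e(\mu,\nu)$, almost everywhere and in $L^1$, with respect to $\mu\times\nu$.
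\end{lem}

\begin{proof}
By (i), Kingman's theorem applies to $ne_n$ and $T\times T$. So $e_n$ converges to $F=\limsup_n e_n$, and $\int F\,d(\mu\times\nu)=e(\mu,\nu)$. By (ii) and the triangle inequality, $F(Tx,y)=F(x,y)=F(x,Ty)$ everywhere. By ergodicity of $\mu$, for each $y$ the function $F(\cdot,y)$ equals $\int F(x,y)\,d\mu(x)$ almost everywhere. This integral is a $T$-invariant function of $y$, hence is $\nu$-almost everywhere constant.
\end{proof}

\subsection{From orbits to names}
Two routine lemmas relate $e_n$ to partitions and to entropy. The first plays the role of \cite[Lemma~8.2]{KL}. The second is the usual counting argument; compare \cite[Proposition~3.4]{ORW} and \cite{DKL}.

\begin{lem}\label{lem:coding}
Let $\mu$ be invariant, $\cP$ a partition, and $\eta>0$. There are $r>0$ and a partition $\cQ$ with the same alphabet such that, for all $n$ and all measures $\lambda$ on $X\times X$ with first marginal $\mu$,
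\[
\int\fbar_n(\cP^n(x),\cQ^n(y))\,d\lambda(x,y)\le\eta+\frac1r\int e_n\,d\lambda .
\]
\end{lem}

\begin{proof}
Choose compact sets $K_a\subset\cP^{-1}(a)$ whose union $K$ has $\mu(K)>1-\eta$, and $0<r\le1$ such that they are pairwise at distance at least $2r$. Let $\cQ$ equal $a$ on the open $r$-neighbourhood of $K_a$, and $1$ outside these neighbourhoods. From a match realising $e_n(x,y)$ delete every $i$ with $T^ix\notin K$ or $\rho(T^ix,T^{\pi(i)}y)\ge r$. The remaining pairs carry equal letters, so
\[
\fbar_n(\cP^n(x),\cQ^n(y))\le A_n\chi_{X\setminus K}(x)+e_n(x,y)/r .
\]
Now integrate.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $U,V$ be random words of length $n$ over $k$ letters, and let $t$ be the expectation of $\fbar_n(U,V)$. Then $H(U)\le H(V)+ng_k(t)$, where $g_k(t)=2H(t,1-t)+t\log k$. Note that $g_k(t)\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Fix an optimal match for each pair of words. Let $J\in\{0,1\}^n$ mark the unmatched positions of $V$, and let $W$ be $U$ with each matched letter replaced by a blank. Summing the entropies of the coordinates and using concavity, we get $H(J)\le nH(t,1-t)$ and $H(W)\le n(H(t,1-t)+t\log k)$. The triple $(V,J,W)$ determines $U$.
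\end{proof}

\begin{prop}\label{prop:criterion}
An ergodic measure $\mu$ is $\fbar$-trivial if and only if $e(\mu,\mu)=0$. In that case $h(\mu)=0$.
\end{prop}

\begin{proof}
Let $e(\mu,\mu)=0$. Given $\cP$ and $\eta$, take $r$ and $\cQ$ from Lemma~\ref{lem:coding}. By Lemma~\ref{lem:constant} and Fubini's theorem, for every large $n$ some $y$ satisfies $\int e_n(x,y)\,d\mu(x)<r\eta$. With $\lambda=\mu\times\delta_y$ and $w=\cQ^n(y)$ we get $\int\fbar_n(\cP^n(x),w)\,d\mu(x)<2\eta$. So $\mu$ is $\fbar$-trivial, and Lemma~\ref{lem:entropy} with the constant $V=w$ gives $h(\mu,\cP)=0$.

Conversely, if the atoms of $\cP$ have diameter at most $\eps$, then $e_n(x,y)\le\eps+\fbar_n(\cP^n(x),w)+\fbar_n(w,\cP^n(y))$ for every word $w$ of length $n$. So $\fbar$-triviality gives $e(\mu,\mu)\le\eps$.
\end{proof}

\section{Royal measures are loosely Kronecker}\label{sec:main}

We can now prove the main theorem, \cite[Theorem~9.4]{KL}.

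\begin{thm}\label{thm:main}
For every GIKN sequence $(\Gamma_n)$, the measures $\mu_n$ converge to an ergodic measure $\mu$ with support $\bigcap_k\overline{\bigcup_{n\ge k}\Gamma_n}$. This measure has zero entropy and is either periodic or loosely Kronecker.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ergodic}, Proposition~\ref{prop:criterion}, and Katok's criterion, it is enough to show that $e(\mu,\mu)=0$. Fix $0<\eps<1$, choose $z_n\in\Gamma_n$, and let
\[
G_n=B_n\big(\{T^sz_n:0\le s<\eps q_n\}\big).
\]
Lemma~\ref{lem:shadow} gives $\mu(G_n)\ge\eps p_n$. If $x\in G_n$ follows $T^sz_n$, then the identity match and Fact~\ref{fact:basic}(ii) give
\[
e_{q_n}(x,z_n)\le e_{q_n}(x,T^sz_n)+e_{q_n}(T^sz_n,z_n)\le r_n+\eps .
\]
Hence for all large $n$ we have $e_{q_n}\le3\eps$ on $G_n\times G_n$, a set of $(\mu\times\mu)$-measure at least $\eps^2/2$. By Lemma~\ref{lem:constant}, $e_{q_n}$ converges in measure to the constant $e(\mu,\mu)$. Therefore $e(\mu,\mu)\le3\eps$, and $\eps$ was arbitrary.
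\end{proof}

The statement about nonhyperbolic measures in \cite[Theorem~9.4]{KL} follows at once.

\begin{cor}
Let $f$ be a diffeomorphism of a compact Riemannian manifold, and let $E$ be a continuous invariant line field over a closed invariant set $\Xi$. Put $\chi(\nu)=\int\log\|Df|_E\|\,d\nu$. Let $\Gamma_n\subset\Xi$ be periodic orbits with periods increasing to infinity. Suppose that $\Gamma_{n+1}$ is a $(\gamma_n,1-C|\chi(\mu_n)|)$-good approximation of $\Gamma_n$ and $|\chi(\mu_{n+1})|<\alpha|\chi(\mu_n)|$, where $\sum\gamma_n<\infty$, $C>0$, and $0<\alpha<1$. Then the conclusions of Theorem~\ref{thm:main} hold, and the Lyapunov exponent $\chi(\mu)$ is zero.
\end{cor}

\begin{proof}
The numbers $|\chi(\mu_n)|$ are summable, so a tail of $(\Gamma_n)$ is a GIKN sequence. The function $\chi$ is weak$^*$ continuous.
\end{proof}

\section{Feldman-Katok convergence}\label{sec:FK}

We recall the definitions from \cite{KL}. For sequences $\und x=(x_i)_{i\ge0}$ and $\und z=(z_i)_{i\ge0}$ in $X$, let $\fbar_{n,\delta}(\und x,\und z)$ be the least value of $1-|\pi|/n$ over the $n$-matches with $\rho(x_i,z_{\pi(i)})<\delta$ on $\Dom(\pi)$. Put
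\[
\fk(\und x,\und z)=\inf\{\delta>0:\limsup_{n\to\infty}\fbar_{n,\delta}(\und x,\und z)<\delta\}.
\]
Points are identified with their trajectories. A sequence $\und x$ is a \emph{quasi-orbit} if $x_{i+1}=Tx_i$ outside a set of density zero. It is \emph{generic} for $\mu$ if $\frac1N\sum_{i\in[N]}\delta_{x_i}\to\mu$. Invariant measures $\mu_m$ \emph{$\fk$-converge} to an invariant measure $\mu$ if $\fk(\und x,\und z^{(m)})\to0$ for some quasi-orbits $\und x$ and $\und z^{(m)}$ generic for $\mu$ and $\mu_m$, respectively.

\subsection{Every GIKN sequence is $\fk$-convergent}
The next result is \cite[Theorem~6.2]{KL}. Its proof is a metric form of the fact that loosely Bernoulli processes are finitely fixed \cite{ORW}.

\begin{thm}\label{thm:GIKN-FK}
Let $(\Gamma_m)$ be a GIKN sequence with royal measure $\mu$, and let $x_m\in\Gamma_m$. Then $(x_m)$ is $\fk$-Cauchy and $\fk(x_m,y)\to0$ for $\mu$-almost every $y$. In particular, $\mu_m$ $\fk$-converges to $\mu$.
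\end{thm}

\begin{proof}
As an infimum of continuous functions, $e(\cdot,\mu)$ is weak$^*$ upper semicontinuous. Since $e(\mu,\mu)=0$, we get $c_m:=e(\mu_m,\mu)\to0$. Each $x_m$ is an atom of $\mu_m$, so by Lemma~\ref{lem:constant} almost every $y$ is generic for $\mu$ and satisfies $\lim_ne_n(x_m,y)=c_m$ for all $m$. Deleting from a match the pairs at distance at least $\delta$ shows that $\fbar_{n,\delta}\le e_n/\delta$ for $0<\delta\le1$. Hence $\fk\le(\limsup_ne_n)^{1/2}$. This gives $\fk(x_m,y)\le\sqrt{c_m}$ and $\fk(x_m,x_\ell)\le\sqrt{c_m+c_\ell}$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{KL} this theorem is derived from Lemma~6.1 there, which asserts that $\fk<\gamma+1-\kappa$ between an orbit and its $(\gamma,\kappa)$-good approximation. That particular bound can fail. On the real line, in units of $1/100$, take the cycles $\Lambda\colon2\mapsto-2\mapsto2$ and $\Gamma\colon5\mapsto1\mapsto-5\mapsto-1\mapsto5$. The map $\psi(y)=2\operatorname{sgn}y$ makes $\Gamma$ a $(0.04,1)$-good approximation of $\Lambda$. For $\delta\le0.07$ the points $\pm5$ can be matched only with the point of $\Lambda$ of the same sign. Start $\Gamma$ at $5$. If $2j,2j+1,2j+2$ all lie in $\Dom(\pi)$, then $\pi(2j+2)-\pi(2j)$ is odd, so $\Ran(\pi)$ omits an index between these two values. Each $j$ thus forces an omitted index on one side or the other, and each omitted index serves at most two values of $j$. Hence $\limsup_n\fbar_{n,\delta}\ge1/8$ and $\fk\ge0.07$. The proof above needs no bound of this kind.
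\end{rem}

\subsection{Properties of $\fk$-limits}
The following statement collects the results of \cite{KL} on $\fk$-limits of measures, among them Theorems~7.3, 8.1, and~9.1 there.

\begin{thm}\label{thm:limits}
Suppose that invariant measures $\mu_m$ $\fk$-converge to $\mu$. Then $\mu_m\to\mu$ weak$^*$, and:
\begin{enumerate}[\rm(a)]
\item $h(\mu)\le\liminf_m h(\mu_m)$;
\item if every $\mu_m$ is ergodic, then so is $\mu$;
\item if every $\mu_m$ is periodic or loosely Kronecker, then $\mu$ is periodic or loosely Kronecker.
\end{enumerate}
\end{thm}

All parts come from one lemma, an integrated form of \cite[Lemma~7.2]{KL}. Completing a match to a permutation in order to obtain a coupling is also done in \cite{BKK}.

\begin{lem}\label{lem:coupling}
If quasi-orbits $\und x,\und z$ are generic for $\mu,\nu$ and $\fk(\und x,\und z)<\delta$, then some measure $\lambda$ on $X\times X$ with marginals $\mu,\nu$ satisfies $\int e_n\,d\lambda\le4\delta$ for all $n$.
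\end{lem}

\begin{proof}
For each large $N$ take an $N$-match $\pi$ with $|\pi|>(1-\delta)N$ and $\rho(x_i,z_{\pi(i)})<\delta$ on $\Dom(\pi)$. Extend it to a permutation $\tilde\pi$ of $[N]$ and let $\lambda_N=\frac1N\sum_{i\in[N]}\delta_{(x_i,z_{\tilde\pi(i)})}$. Any accumulation point $\lambda$ of $(\lambda_N)$ has marginals $\mu$ and $\nu$.

Fix $n$. For all but $\delta N+o(N)$ indices $i\in[N]$, we have $i\in\Dom(\pi)$ and the blocks of length $n$ starting at $x_i$ and at $z_{\pi(i)}$ are orbit segments. For such $i$ put
\[
a_i=|(i+[n])\setminus\Dom(\pi)|,\qquad b_i=|(\pi(i)+[n])\setminus\Ran(\pi)|.
\]
Since $\pi$ is increasing, its $n-\max\{a_i,b_i\}$ consecutive pairs beginning with $(i,\pi(i))$ lie within these two blocks. So $e_n(x_i,z_{\pi(i)})\le\delta+(a_i+b_i)/n$. An unmatched index lies in at most $n$ blocks, so each of $\sum a_i$ and $\sum b_i$ is at most $n(\delta N+n)$. Thus $\int e_n\,d\lambda_N\le4\delta+o(1)$ as $N\to\infty$. Since $e_n$ is continuous, the lemma follows.
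\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Lemma~\ref{lem:coupling} gives $\eps_m\to0$ and measures $\lambda_m$ with marginals $\mu,\mu_m$ such that $\int e_n\,d\lambda_m\le\eps_m$ for all $n$. If $\phi\colon X\to[0,1]$ is $1$-Lipschitz, then cancelling matched terms gives
\begin{equation}\label{eq:lip}
|A_n\phi(x)-A_n\phi(y)|\le e_n(x,y).
\end{equation}
Such functions span a dense subspace of $C(X)$. Integrating the case $n=1$ against $\lambda_m$ proves weak$^*$ convergence.

(a) Fix a partition $\cP$ with $k$ letters and $\eps>0$. Choose $\eta>0$ with $g_k\le\eps$ on $[0,2\eta]$, and take $r,\cQ$ from Lemma~\ref{lem:coding}. Once $\eps_m\le r\eta$, Lemmas~\ref{lem:coding} and~\ref{lem:entropy} give $H_\mu(\cP^n)\le H_{\mu_m}(\cQ^n)+n\eps$ for all $n$. Hence $h(\mu,\cP)\le h(\mu_m)+\eps$ for all large $m$.

(b) For $\phi$ as above and $c_m=\int\phi\,d\mu_m$, inequality \eqref{eq:lip} gives
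\[
\|A_n\phi-c_m\|_{L^1(\mu)}\le\eps_m+\|A_n\phi-c_m\|_{L^1(\mu_m)}.
\]
Letting $n\to\infty$, we get $\|\phi^*-c_m\|_{L^1(\mu)}\le\eps_m$ for every $m$. So $\phi^*$ is constant.

(c) By (b), $\mu$ is ergodic. Integrating $e_n(x,x')\le e_n(x,y)+e_n(y,y')+e_n(y',x')$ against $d\lambda_m(x,y)\,d\lambda_m(x',y')$ gives $e(\mu,\mu)\le e(\mu_m,\mu_m)+2\eps_m$. By Katok's criterion and Proposition~\ref{prop:criterion}, $e(\mu_m,\mu_m)=0$. So $e(\mu,\mu)=0$, and the same two results finish the proof.
\end{proof}

\begin{rem}
The conclusions also hold if the $\mu_m$ are only assumed to have generic points forming an $\fk$-Cauchy sequence. Indeed, Lemma~\ref{lem:coupling} and \eqref{eq:lip} show that $\mu_m$ converges weak$^*$ to some $\mu$. For $\lambda_m$ take an accumulation point, as $\ell\to\infty$, of the couplings of $\mu_\ell$ with $\mu_m$ given by that lemma.
\end{rem}

\end{document}
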